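\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

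\begin{document}
\title{The $\infty$-Categorical Reflection Theorem Without Fullness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the fullness hypothesis from the reflection theorem of Ragimov and Schlank. A subcategory of a $\kappa$-presentable $\infty$-category which contains all equivalences between its objects, and is closed under limits and $\kappa$-filtered colimits, is $\kappa$-presentable and reflective. For ordinary categories this solves a problem of Ad\'amek and Rosick\'y. More generally, for a conservative functor which preserves limits and $\kappa$-filtered colimits, we give a condition on the fibers which is necessary and sufficient for the source to be presentable. As an application we classify the epimorphisms out of a presentable $\infty$-category.
\end{abstract}

\tableofcontents

\section{Introduction}

A common way to show that an $\infty$-category is presentable is to place it inside one which is already known to be. Ragimov and Schlank \cite{RS} proved that a \emph{full} subcategory of a presentable $\infty$-category is presentable and reflective as soon as it is closed under limits and $\kappa$-filtered colimits. This extends the theorem of Ad\'amek and Rosick\'y \cite{AR89} for ordinary categories.

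Many subcategories of interest are not full. Examples are rings among non-unital rings, Boolean $\sigma$-algebras among posets, and $\infty$-categories with finite colimits among all small $\infty$-categories. In each case the objects carry a structure which is unique if it exists, and the morphisms are required to preserve it. Such subcategories are \emph{iso-full}: they contain every equivalence between two of their objects. One is led to ask:
\begin{quote}
\emph{How much of the fullness hypothesis does the reflection theorem need?}
\end{quote}

Makkai and Pitts \cite{MP87} proved that an iso-full subcategory of a locally finitely presentable $1$-category, closed under limits and filtered colimits, is reflective. Ad\'amek and Rosick\'y \cite[Section 1]{AR15} posed the same statement for uncountable $\kappa$ as an open problem. They proved it under the additional assumption that the subcategory is closed under $L_{\lambda\lambda}$-elementary subobjects for some $\lambda$. Our first theorem solves their problem, and does so for $\infty$-categories. Throughout, $\kappa$ is an arbitrary regular cardinal.

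\begin{theorem}\label{thm:sub}
Let $\cC$ be a $\kappa$-presentable $\infty$-category and let $\cD\subset\cC$ be an iso-full subcategory which is closed under limits and $\kappa$-filtered colimits. Then $\cD$ is $\kappa$-presentable and the inclusion admits a left adjoint.
\end{theorem}

In fact $\cD$ need not be a subcategory. Call a functor $U\colon\cD\to\cC$ \emph{$\kappa$-admissible} if $\cD$ has small limits and $\kappa$-filtered colimits and $U$ preserves them. A \emph{lift} of $c\in\cC$ is an object $B\in\cD$ with $UB\simeq c$. We say that $U$ has \emph{small fibers} if each object has a small set of lifts up to equivalence in $\cD$. It has \emph{bounded fibers} if a single small cardinal bounds the sizes of these sets.

\begin{theorem}\label{thm:bounded}
Let $\cC$ be $\kappa$-accessible and let $U\colon\cD\to\cC$ be $\kappa$-admissible with bounded fibers.
\begin{enumerate}
\item If $U$ is conservative, then $\cD$ is $\kappa$-presentable and $U$ admits a left adjoint.
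\item If $\cD$ is locally small, then $U$ admits a left adjoint.
\item If $\cD$ is locally small and $U$ is injective on equivalence classes of objects, then $U$ is conservative, so that (1) applies.
\end{enumerate}
\end{theorem}

The natural next guess, that small fibers suffice, is false (Example \ref{ex:small}). The exact condition is that the fibers be bounded up to \emph{$\kappa$-reduced powers}, which are certain $\kappa$-filtered colimits of powers of an object (Definition \ref{def:power}).

\begin{theorem}\label{thm:iff}
Let $\cC$ be $\kappa$-accessible and let $U\colon\cD\to\cC$ be conservative and $\kappa$-admissible. The following are equivalent:
\begin{enumerate}
\item $\cD$ is $\kappa$-presentable.
\item $\cD$ is presentable.
\item There is a small cardinal $\theta$ such that in any family of $\theta$ lifts of a single object of $\cC$, two members have equivalent $\kappa$-reduced powers.
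\item $\cD$ has a $\kappa$-cogenerating set (Definition \ref{def:cogen}).
\end{enumerate}
When they hold, $U$ admits a left adjoint.
\end{theorem}

\subsection{Counterexamples and Applications}

Section \ref{sec:sharp} shows that the hypotheses cannot be dropped. It also gives a negative answer to the second problem of \cite[Section 4]{AR15}: a subcategory as in Theorem \ref{thm:sub} need not be closed under $L_{\lambda\lambda}$-elementary subobjects for any $\lambda$. Thus the additional assumption of \cite{AR15} is a real restriction. In Section \ref{sec:epi} we identify the subcategories of Theorem \ref{thm:sub} with epimorphisms in $\PrL$, and deduce that there is only a small set of them for given $\cC$ and $\kappa$.

\subsection{Outline of the Proof}

The proof in \cite{RS} shows that $\cD$ is closed under pure subobjects. This fails without fullness, since a retract of a Boolean algebra in posets need not be a Boolean algebra. Our argument is different and does not use the result of \cite{RS}.

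\medskip\noindent\textbf{Common reduced powers:} In Section \ref{sec:games} we divide the presheaves on a small category into a small set of classes, so that any small family within one class has a common $\kappa$-reduced power. The main step is a variant, for families of structures, of a theorem of Hodges and Shelah \cite{HS81} on infinite games and limit reduced powers. The idea of using games is theirs. We include a complete proof of the form we need. It plays the role that ultrapowers play in \cite{MP87}.

\medskip\noindent\textbf{Cogenerating sets:} In Section \ref{sec:cogen} we combine this with the hypothesis on the fibers. A pigeonhole argument gives a small set of objects which cogenerates $\cD$ in a weak sense.

\medskip\noindent\textbf{Corepresentability:} In Section \ref{sec:corep} we deduce that every $\kappa$-admissible functor $\cD\to\cS$ is corepresentable. Images are not available in $\cD$, and we replace them by limits of towers whose transition maps have small image on homotopy groups.

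\medskip\noindent\textbf{Finishing the proof:} In Section \ref{sec:proof} corepresentability supplies both the compact generators of $\cD$ and their colimits.

\subsection{Conventions}

Our terminology is that of \cite{HTT}, and ``category'' means $\infty$-category.
\begin{itemize}
\item $\cS$ is the category of small spaces, and $\cC^\kappa\subset\cC$ is the full subcategory of $\kappa$-compact objects. Categories are not assumed to be locally small.
\item A subcategory of $\cC$ is the preimage of a subcategory of the homotopy category. As in \cite{AR15}, it is \emph{closed} under a class of limits or colimits if it has them and the inclusion preserves them.
\item The \emph{homotopy sets} of a space $Z$ are $\pi_0Z$ and the groups $\pi_n(Z,z)$, for all $n\geq1$ and $z\in Z$. A map of spaces is \emph{$\pi_*$-injective} if it is injective on all of them.
\end{itemize}

\section{From Games to Common Reduced Powers}\label{sec:games}

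In this section we construct common reduced powers, first for diagrams of sets and then for diagrams of spaces.

\begin{definition}\label{def:power}
A \emph{$\kappa$-system} is a functor $X\colon J^{\op}\to\Set$ with non-empty values, where $J$ is a small $\kappa$-filtered poset. If $B$ is an object of a category with products and $\kappa$-filtered colimits, we call
\[
B^X:=\colim_{j\in J}B^{X(j)}
\]
a \emph{$\kappa$-reduced power} of $B$. The diagonal maps induce a map $\delta\colon B\to B^X$.
\end{definition}

A $\kappa$-admissible functor preserves $\kappa$-reduced powers and the maps $\delta$.

\begin{lemma}\label{lem:diag}
For a space $Z$, the map $\delta\colon Z\to Z^X$ is $\pi_*$-injective.
\end{lemma}

\begin{proof}
Each map $Z\to Z^{X(j)}$ has a retraction, as $X(j)\neq\emptyset$, and homotopy sets commute with filtered colimits.
\end{proof}

Fix a small $1$-category $\Gamma$. We call its objects \emph{sorts}, and we call functors $M\colon\Gamma\to\Set$ \emph{structures}. If $Y$ is a set in which each element $y$ is assigned a sort $s_y$, we write $M(Y):=\prod_{y\in Y}M(s_y)$. An \emph{equation} in $Y$ is a quadruple $(y,u,y',u')$, where $u\colon s_y\to t$ and $u'\colon s_{y'}\to t$ are morphisms of $\Gamma$ with a common target. The \emph{type} of $m\in M(Y)$ is the set of equations for which $u(m_y)=u'(m_{y'})$.

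\begin{definition}
A \emph{game} consists of an ordinal $\alpha<\kappa$, a sort $s_i$ for each $i<\alpha$, a subset $P\subset\alpha$, and a set $W$ of sets of equations in $\alpha$. A structure $M$ \emph{wins} the game if there are functions
\[
\sigma_i\colon\prod_{j<i}M(s_j)\to M(s_i),\qquad i\in P,
\]
such that every $m\in M(\alpha)$ which satisfies $m_i=\sigma_i(m|_i)$ for all $i\in P$ has its type in $W$. The \emph{theory} $\Th(M)$ consists of the set of sorts on which $M$ is non-empty and the set of games which $M$ wins.
\end{definition}

There is a small set of games, and hence a small set of theories.

\begin{proposition}[cf.\ \cite{HS81}]\label{prop:HS}
Let $(M_k)_{k\in K}$ be a small non-empty family of structures with the same theory. Then there are $\kappa$-systems $X_k$ such that the structures $M_k^{X_k}$ are all isomorphic.
\end{proposition}

\begin{proof}
Let $S$ be the set of sorts on which the $M_k$ are non-empty.

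\medskip\noindent\textbf{First step - the variables.} For $\beta<\kappa$, define recursively $V_\beta$ to be the set of tuples $v=(\beta,k,s,D,f)$ where
\[
k\in K,\qquad s\in S,\qquad D\subset\bigcup_{\gamma<\beta}V_\gamma,\qquad |D|<\kappa,\qquad f\colon M_k(D)\to M_k(s).
\]
We call $v$ a \emph{variable} of rank $\beta$, owner $k$ and sort $s$, and write $D_v$ and $f_v$ for its last two entries. A set $Y$ of variables is \emph{closed} if $|Y|<\kappa$ and $D_v\subset Y$ for all $v\in Y$. Since $\kappa$ is regular, a union of fewer than $\kappa$ closed sets is closed. Hence the closed sets form a $\kappa$-filtered poset $J$, and by induction on rank every variable belongs to a closed set.

\medskip\noindent\textbf{Second step - the systems.} For $Y\in J$ and $k\in K$ let
\[
R_k(Y):=\{m\in M_k(Y)\mid m_v=f_v(m|_{D_v})\text{ for all }v\in Y\text{ with owner }k\}.
\]
Let $T_k(Y)$ be the set of types of elements of $R_k(Y)$, and put
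\[
T(Y):=\bigcap_{k\in K}T_k(Y),\qquad X_k(Y):=\{m\in R_k(Y)\mid\text{the type of $m$ lies in }T(Y)\}.
\]
For $Y\subset Y'$, restriction maps $R_l(Y')$ to $R_l(Y)$ for every $l$. It therefore maps $T(Y')$ to $T(Y)$, and makes $X_k$ a functor $J^{\op}\to\Set$. By construction, the set of types of elements of $X_k(Y)$ is exactly $T(Y)$, independently of $k$.

We claim that $T(Y)\neq\emptyset$. Identify $Y$ with an ordinal $\alpha<\kappa$ by enumerating it in order of non-decreasing rank, and let $P_k\subset\alpha$ be the set of variables with owner $k$. The functions $f_v$ show that $M_k$ wins the game given by $P_k$ and $T_k(Y)$. Let $M$ be any one member of the family. As the theories agree, $M$ wins this game for every $k$, say by functions $(\sigma_i)_{i\in P_k}$. The sets $P_k$ are disjoint and cover $\alpha$, so the recursion $m_i=\sigma_i(m|_i)$ defines an element $m\in M(\alpha)$. Its type lies in $T_k(Y)$ for every $k$. This proves the claim, so each $X_k$ is a $\kappa$-system.

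\medskip\noindent\textbf{Third step - the isomorphisms.} Put $N_k:=M_k^{X_k}$. A variable $v$ of sort $s$ determines an element $[v]_k\in N_k(s)$, represented by the function $m\mapsto m_v$ on $X_k(Y)$ for any closed $Y\ni v$.

Every element of $N_k(s)$ has this form. Indeed, represent it by $g\colon X_k(Y)\to M_k(s)$. Then $s\in S$, so $g$ extends to a function $f\colon M_k(Y)\to M_k(s)$. Choose $\beta<\kappa$ above all ranks in $Y$ and let $v=(\beta,k,s,Y,f)$. The set $Y\cup\{v\}$ is closed, and $m_v=g(m|_Y)$ for all $m\in X_k(Y\cup\{v\})$.

Finally, $u([v]_k)=u'([v']_k)$ holds in $N_k$ if and only if there is a closed set $Y\ni v,v'$ such that the equation $(v,u,v',u')$ belongs to every type in $T(Y)$. This condition does not involve $k$. Taking $u$ and $u'$ to be identities shows that $[v]_k\mapsto[v]_l$ is a well defined bijection on each sort. Taking only $u'$ to be an identity shows that it is an isomorphism $N_k\to N_l$.
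\end{proof}

\begin{corollary}\label{cor:HS}
Let $\cE$ be a small category. There are a small set $\mathbb T$ and a function $\tau$ from the objects of $\Fun(\cE,\cS)$ to $\mathbb T$ with the following property. If $(Z_k)_{k\in K}$ is a small family on which $\tau$ is constant, then there are $\kappa$-systems $X_k$ such that the objects $Z_k^{X_k}$ are all equivalent.
\end{corollary}

\begin{proof}
Since $\cS$ is the coherent nerve of the category of Kan complexes, a functor $Z\colon\cE\to\cS$ is the same as a simplicial functor $M$ from $\mathfrak C[\cE]$ to Kan complexes. Simplicial functors from $\mathfrak C[\cE]$ to simplicial sets are the structures for a small $1$-category $\Gamma$. Its objects are the pairs $(e,[n])$, and a morphism $(e,[n])\to(e',[m])$ is a pair of a map $\varphi\colon[m]\to[n]$ and an $m$-simplex $h$ of $\Map_{\mathfrak C[\cE]}(e,e')$, acting by $x\mapsto h\cdot\varphi^*x$.

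Products and filtered colimits of Kan complexes are Kan complexes, and they compute products and filtered colimits in $\cS$. Hence $M^X$ represents $Z^X$. Put $\tau(Z):=\Th(M)$ and apply Proposition \ref{prop:HS}.
\end{proof}

\section{From Bounded Fibers to Cogenerating Sets}\label{sec:cogen}

In this section and the next we fix a small category $\cE$ and a $\kappa$-admissible functor
\[
G\colon\cD\to\Fun(\cE,\cS),
\]
with components $G_e\colon\cD\to\cS$. In the setting of Theorems \ref{thm:bounded} and \ref{thm:iff} we always take $\cE=(\cC^\kappa)^{\op}$ and $G_c=\Map_\cC(c,U-)$. The restricted Yoneda embedding $\cC\to\Fun(\cE,\cS)$ is fully faithful, and it preserves $\kappa$-filtered colimits and all limits which exist. So $G$ is $\kappa$-admissible, and conservativity and the conditions on the fibers pass from $U$ to $G$.

\begin{definition}\label{def:cogen}
A morphism $f$ of $\cD$ is \emph{$G$-injective} if $G_e(f)$ is $\pi_*$-injective for every $e\in\cE$. For a set of objects $\cA$, let $\langle\cA\rangle\subset\cD$ be its closure under small products and $\kappa$-filtered colimits. A small set $\cA$ is \emph{$\kappa$-cogenerating} if every object of $\cD$ admits a $G$-injective map to an object of $\langle\cA\rangle$.
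\end{definition}

\begin{proposition}\label{prop:cogen}
Assume that there is a small cardinal $\theta$ such that in any family of $\theta$ lifts of a single object along $G$, two members have equivalent $\kappa$-reduced powers. Then $\cD$ has a $\kappa$-cogenerating set. In particular, this is the case if $G$ has bounded fibers.
\end{proposition}

\begin{proof}
Suppose that there is no such set. Let $\mathbb T$ and $\tau$ be as in Corollary \ref{cor:HS}, and choose a regular cardinal $\lambda$ larger than $|\mathbb T|$ and $\theta$. By recursion we can choose objects $B_\xi$, for $\xi<\lambda$, such that $B_\xi$ has no $G$-injective map to an object of $\langle\{B_\eta\}_{\eta<\xi}\rangle$.

The function $\xi\mapsto\tau(GB_\xi)$ is constant on a subset $K\subset\lambda$ of cardinality $\lambda$. Hence there are $\kappa$-systems $X_\xi$ such that the objects $B_\xi^{X_\xi}$, for $\xi\in K$, are lifts of a single object. By assumption there are $\eta<\xi$ in $K$ and $\kappa$-systems $Y,Y'$ with
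\[
(B_\xi^{X_\xi})^{Y}\simeq(B_\eta^{X_\eta})^{Y'}.
\]
The right hand side lies in $\langle\{B_\eta\}\rangle$. By Lemma \ref{lem:diag}, the left hand side receives a $G$-injective map from $B_\xi$. This contradicts the choice of $B_\xi$.
\end{proof}

\section{Corepresenting Admissible Functors}\label{sec:corep}

The goal of this section is the following:

\begin{proposition}\label{prop:corep}
Assume that $\cD$ has a $\kappa$-cogenerating set and that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is conservative.
\item[(b)] $\cD$ is locally small and $G$ has small fibers.
\end{enumerate}
Then every $\kappa$-admissible functor $F\colon\cD\to\cS$ is corepresentable.
\end{proposition}

Fix $F$, and let $\El(F)\to\cD$ be the left fibration it classifies. The objects of $\El(F)$ are pairs $(B,b)$ with $b\in F(B)$, and we must find an initial one. Since $F$ preserves limits, $\El(F)$ has small limits and the projection preserves them. We also write $G$ for the composite $\El(F)\to\cD\to\Fun(\cE,\cS)$.

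\subsection{Bounding the Homotopy Sets}

\begin{lemma}\label{lem:tower}
Let $\nu$ be an infinite cardinal and let $Z_0\leftarrow Z_1\leftarrow\cdots$ be a tower of spaces. Assume that each homotopy set of $Z_{m+1}$ has an image of size at most $\nu$ in the corresponding homotopy set of $Z_m$. Then the homotopy sets of $\lim Z_m$ have size at most $\nu^{\aleph_0}$.
\end{lemma}

\begin{proof}
For every base point of the limit and every $n\geq0$ there is a Milnor exact sequence \cite[IX.3.1]{BK72}
\[
*\to{\lim}^1\,\pi_{n+1}Z_m\to\pi_n(\lim Z_m)\to\lim\pi_nZ_m\to*.
\]
For $n=0$ we vary the base point to describe all fibers of the map to $\lim\pi_0Z_m$. So it suffices to bound the two outer terms. The right one is contained in the product of the images of the transition maps. For a tower of groups $(H_m,p)$, the set ${\lim}^1H_m$ is the set of orbits of $\prod H_m$ acting on itself by
\[
(g\cdot h)_m=g_mh_m\,p(g_{m+1})^{-1}.
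\]
Taking $g=h^{-1}$ shows that every orbit meets $\prod p(H_{m+1})$. Thus both terms have size at most $\nu^{\aleph_0}$.
\end{proof}

\begin{lemma}\label{lem:small}
Assume that $\cD$ has a $\kappa$-cogenerating set $\cA$. Then there is an essentially small full subcategory $\cK\subset\Fun(\cE,\cS)$, closed under retracts, such that every object of $\El(F)$ receives a map from an object $z$ with $Gz\in\cK$.
\end{lemma}

\begin{proof}
Let $a\in\El(F)$ be the product of the objects $(A,t)$, where $A$ runs over $\cA$ and $t$ runs over representatives of $\pi_0F(A)$. Consider the objects $B'\in\cD$ such that $a$ maps to $(B',b')$ for every $b'\in F(B')$. They include $\cA$. They are closed under products because $F$ preserves products. They are closed under $\kappa$-filtered colimits because every component of $F(\colim B_i')$ comes from some $F(B_i')$. Hence they include $\langle\cA\rangle$.

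Let $\nu$ be an infinite cardinal which bounds the homotopy sets of all the spaces $G_e(a)$. Given $x=(B,b)$, choose a $G$-injective map $j\colon B\to B'$ with $B'\in\langle\cA\rangle$, and put $y:=(B',F(j)(b))$. Choose a map $a\to y$ and put
\[
x':=x\times_ya.
\]
The composite $G_e(x')\to G_e(x)\to G_e(y)$ factors through $G_e(a)$, and its second map is $\pi_*$-injective. So the first map has images of size at most $\nu$ on all homotopy sets.

Iterating, we obtain a tower $x\leftarrow x'\leftarrow x''\leftarrow\cdots$. Let $z$ be its limit. By Lemma \ref{lem:tower}, the homotopy sets of each $G_e(z)$ have size at most $\nu^{\aleph_0}$. The functors $\cE\to\cS$ whose values satisfy this bound span a subcategory $\cK$ which is closed under retracts. It is essentially small by \cite[5.4.1.5]{HTT}, and it does not depend on $x$.
\end{proof}

\subsection{Finding an Initial Object}

The next lemma says that a solution set condition can be checked after applying a conservative functor. Its first step is the usual argument that a small idempotent complete category is accessible (cf.\ \cite[5.4.3]{HTT}).

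\begin{lemma}\label{lem:initial}
Let $\cX$ be a category with small limits and let $G\colon\cX\to\Fun(\cE,\cS)$ be conservative and limit preserving. Let $\cK\subset\Fun(\cE,\cS)$ be an essentially small full subcategory which is closed under retracts. If every object of $\cX$ receives a map from an object of $\cX_0:=G^{-1}(\cK)$, then $\cX$ has an initial object.
\end{lemma}

\begin{proof}
Every small diagram in $\cX_0$ has a cone in $\cX_0$: take its limit in $\cX$, and precompose with a map from an object of $\cX_0$. Thus, in a larger universe, $\cX_0^{\op}$ is $\Omega$-filtered, where $\Omega$ is the least cardinal which is not small. Define a functor on $\cK$ by
\[
H(K):=\colim_{x\in\cX_0^{\op}}\Map(Gx,K).
\]

\noindent\textbf{First step - $H$ is corepresentable.} Let $\rho$ be a small infinite cardinal which bounds the homotopy sets of all mapping spaces of $\cK$. Any $\rho^+$ elements of a homotopy set of $H(K)$ come from a single stage of the colimit, so they cannot be distinct. Hence $H$ takes essentially small values and $\El(H)$ is essentially small. As $H$ is an $\Omega$-filtered colimit of corepresentable functors, every small diagram in $\El(H)$ has a cone \cite[5.3.5.4]{HTT}. In particular the identity functor has a cone, with vertex $(K,h)$ say. This cone is a section of
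\[
\cK_{K/}\simeq\El(H)_{(K,h)/}\to\El(H),
\]
so $H$ is a retract of $\Map(K,-)$. Since $\cK$ is idempotent complete, $H\simeq\Map(T,-)$ for some $T\in\cK$.

\medskip\noindent\textbf{Second step - realizing $T$.} Represent $\mathrm{id}_T\in H(T)$ by a map $r\colon Gx_0\to T$ with $x_0\in\cX_0$. For $x\in\cX_{/x_0}$ let $r_x$ be the composite $Gx\to Gx_0\to T$. Call $x$ \emph{good} if $r_x$ is an equivalence. We claim that every $x\in\cX_{/x_0}$ receives a map from a good object.

We may assume that $x\in\cX_0$. Let $i_x\colon T\to Gx$ correspond to the class of $\mathrm{id}_{Gx}$ in $H(Gx)$. By naturality, the class in $H(K)$ of any map $\varphi\colon Gx\to K$ corresponds to $\varphi i_x$. Hence $r_xi_x\simeq\mathrm{id}_T$. It follows that $i_xr_x$ and $\mathrm{id}_{Gx}$ have the same class in $H(Gx)$. So there is a map $f\colon x'\to x$ in $\cX_0$ with
\[
Gf\simeq i_xr_x\circ Gf\simeq i_xr_{x'}.
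\]
Iterating gives a tower $x\leftarrow x'\leftarrow x''\leftarrow\cdots$, whose image under $G$ is equivalent to the subtower of even terms of
\[
Gx\xleftarrow{i_x}T\xleftarrow{r_{x'}}Gx'\xleftarrow{i_{x'}}T\xleftarrow{r_{x''}}Gx''\longleftarrow\cdots.
\]
The odd terms form a tower of equivalences, so the projection from the limit to the first copy of $T$ is an equivalence. This says that the limit of $x\leftarrow x'\leftarrow\cdots$ is good.

\medskip\noindent\textbf{Third step - a good object is initial.} Let $z$ be good and let $w\to z$ be any map in $\cX$. Regard $w$ as an object over $x_0$, and choose $w'\to w$ with $w'$ good. The composite $w'\to z$ is inverted by $G$, so it is an equivalence. Hence $w\to z$ has a section.

Applying this to $z\times y\to z$ shows that $z$ maps to every object $y$. Applying it to the equalizer of two maps $z\to y$ shows that they are homotopic. Thus $z$ is initial in the homotopy category. In a category with finite limits, such an object is initial \cite[2.2.2]{NRS20}.
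\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corep}]
Let $\cK$ be as in Lemma \ref{lem:small}. In case (a), the functor $G$ is conservative on $\El(F)$, and Lemma \ref{lem:initial} applies. In case (b), the pairs $(B,b)$ with $GB\in\cK$ form a small set up to equivalence, and every object of $\El(F)$ receives a map from one of them. A locally small complete category with such a weakly initial set has an initial object \cite[2.3.2]{NRS20}.
\end{proof}

\section{Proving the Reflection Theorem}\label{sec:proof}

We now assemble the three theorems of the introduction, beginning with the most general.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
The implication $1\Rightarrow2$ is trivial, and $3\Rightarrow4$ is Proposition \ref{prop:cogen}.

\medskip\noindent$\mathbf{1\Rightarrow3}$: The embedding $\cD\to\Fun((\cD^\kappa)^{\op},\cS)$ is fully faithful and $\kappa$-admissible. By Corollary \ref{cor:HS} for this functor category, among any $|\mathbb T|^+$ objects of $\cD$ two have equivalent $\kappa$-reduced powers.

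\medskip\noindent$\mathbf{2\Rightarrow4}$: Choose $\mu\geq\kappa$ such that $\cD$ is $\mu$-presentable. Every object is a $\kappa$-filtered colimit of $\mu$-compact objects, so representatives of the latter form a $\kappa$-cogenerating set.

\medskip\noindent$\mathbf{4\Rightarrow1}$: Let $\cD_0\subset\cD$ be the full subcategory of objects which corepresent a $\kappa$-admissible functor $\cD\to\cS$. These objects are $\kappa$-compact, and the mapping spaces out of them are small. By Proposition \ref{prop:corep}(a), each $G_e$ is corepresented by an object $d_e\in\cD_0$. In $\cS$, $\kappa$-small limits commute with $\kappa$-filtered colimits. So a $\kappa$-small limit of $\kappa$-admissible functors is $\kappa$-admissible, and hence corepresentable. Thus every $\kappa$-small diagram in $\cD_0$ has a colimit in $\cD$, and this colimit lies in $\cD_0$.

Let $\cD_1\subset\cD_0$ be the closure of the objects $d_e$ under $\kappa$-small colimits. It is essentially small, and $\Ind_\kappa(\cD_1)$ is $\kappa$-presentable. The functor $\Ind_\kappa(\cD_1)\to\cD$ is fully faithful by \cite[5.3.5.11]{HTT}. It has the right adjoint $B\mapsto\Map(-,B)|_{\cD_1}$, which takes values in $\Ind_\kappa(\cD_1)$ by \cite[5.3.5.4]{HTT}. This right adjoint is conservative because $G$ is. A fully faithful functor with a conservative right adjoint is an equivalence.

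\medskip
Finally, if $\cD$ is presentable then for each $c\in\cC$ the functor $\Map_\cC(c,U-)$ is accessible and preserves limits. It is corepresentable by \cite[5.5.2.7]{HTT}, so $U$ has a left adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Part (1) follows from Theorem \ref{thm:iff}, since bounded fibers imply its third condition.

For (2), let $c\in\cC$ and choose a regular $\mu\geq\kappa$ such that $c$ is $\mu$-compact. Both $G$ and $\Map_\cC(c,U-)$ are $\mu$-admissible. Propositions \ref{prop:cogen} and \ref{prop:corep}(b), with $\mu$ in place of $\kappa$, show that $\Map_\cC(c,U-)$ is corepresentable.

For (3), fix $y\in\cD$ and let $\mathcal Q\subset\cD_{/y}$ be the full subcategory of maps inverted by $U$. It is closed under small products in $\cD_{/y}$. It is essentially small, because the source of each of its objects is equivalent to $y$. By Freyd's argument it is equivalent to a poset: the homotopy sets of $\Map_{\mathcal Q}(t,x)^I$ are bounded independently of the set $I$, so $\Map_{\mathcal Q}(t,x)$ is empty or contractible. The product $y_0\to y$ of all its objects is a least element. Hence every map to $y_0$ which is inverted by $U$ is an equivalence. Since $Uy_0\simeq Uy$ we have $y_0\simeq y$, so $y$ has the same property.
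\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The inclusion of an iso-full subcategory is conservative and injective on equivalence classes of objects. Apply Theorem \ref{thm:bounded}(1).
\end{proof}

Taking nerves, Theorem \ref{thm:sub} gives an affirmative answer to the open problem of \cite[Section 1]{AR15}.

\section{The Role of the Hypotheses}\label{sec:sharp}

In this section we show that several natural strengthenings of our results are false. All the examples are $1$-categories.

Some hypothesis on the fibers is needed by \cite[Example 2.2(1)]{AR15}, where they are large. A classical trick with simple groups shows that smallness is not enough.

\begin{example}[Small fibers do not suffice]\label{ex:small}
For each small infinite cardinal $\lambda$ choose a simple group $S_\lambda$ of cardinality $\lambda$, such as the finitary alternating group. Let $\cD$ be the category of sets with an action of every $S_\lambda$, with no compatibility between the actions. The forgetful functor $U\colon\cD\to\Set$ is faithful and conservative, and it creates limits and colimits. A non-trivial action of $S_\lambda$ on $X$ is faithful, which forces $\lambda\leq|X|^{|X|}$. So $U$ has small fibers.

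A free object on one generator would surject onto each $S_\lambda$, with $S_\lambda$ acting by translation and the other groups acting trivially. This is impossible, so $U$ has no left adjoint and $\cD$ is not presentable.
\end{example}

\begin{example}[Filtered colimits are needed]
For full subcategories of locally presentable $1$-categories, Vop\v enka's principle makes the hypothesis on colimits redundant \cite[Chapter 6]{AR94}. No large cardinal axiom does this for iso-full subcategories. Complete Boolean algebras and complete homomorphisms form an iso-full subcategory of posets which is closed under limits. It is not reflective, as there is no free complete Boolean algebra on countably many generators \cite{Gai64,Hal64}.
\end{example}

\begin{example}[Conservativity is needed for presentability]
Assume that Vop\v enka's principle fails, so that there is a large family of graphs $R_\alpha$ with no maps between distinct members \cite[Chapter 6]{AR94}. Let $\cD\subset\mathrm{Graphs}\times\Delta^1$ be the full subcategory on all pairs $(X,0)$, and on the pairs $(X,1)$ such that $X$ receives a map from some $R_\alpha$. It is coreflective: the coreflection of a missing object $(X,1)$ is $(X,0)$. So $\cD$ is complete and cocomplete, and the projection to graphs preserves limits and colimits. Each graph has at most two lifts.

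If $\cD$ were generated under colimits by a small set, every $(R_\alpha,1)$ would receive a map from one of a small set of objects $(X,1)$ of $\cD$. Each such $X$ maps to at most one $R_\alpha$, a contradiction. So $\cD$ is not presentable.
\end{example}

We turn to the second problem of \cite{AR15}. By \cite[Definition 3.4]{AR15}, a subcategory $\cD\subset\cC$ is \emph{closed under $\lambda$-elementary embeddings} if there is a full reflective embedding $\Phi\colon\cC\to\mathrm{Str}\,\Sigma$ into a category of structures, preserving $\lambda$-filtered colimits, with the following property: if $m\colon A\to B$ is a morphism of $\cC$ such that $B\in\cD$ and $\Phi m$ is $L_{\lambda\lambda}$-elementary, then $A$ and $m$ lie in $\cD$. Our counterexample adapts the pairs of well-orderings used by Malitz \cite{Mal71} and Gregory \cite{Gre74} to refute interpolation and definability in infinitary logic.

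\begin{proposition}
There is an iso-full reflective subcategory of a locally finitely presentable category which is closed under limits and $\aleph_1$-filtered colimits, but is not closed under $\lambda$-elementary embeddings for any $\lambda$.
\end{proposition}

\begin{proof}
Let $\cC$ be the category of triples of sets $(V,P,Q)$ with functions $d_P\colon P^2\to V$ and $d_Q\colon Q^2\to V$. Consider the objects with the following two properties:
\begin{enumerate}
\item If $(x_n)_{n\in\mathbb Z}$ is a sequence in $P$ and $d_P(x_n,x_{n+1})$ is independent of $n$, then $x_0=x_1$.
\item There is a bijection $f\colon P\to Q$ with $d_Q(fx,fy)=d_P(x,y)$ for all $x,y$.
\end{enumerate}
The bijection $f$ is unique. Indeed, if a permutation $g$ of $P$ preserves $d_P$, then (1) applied to $x_n=g^nx$ gives $gx=x$. Let $\cD$ consist of these objects and the morphisms which commute with $f$. By uniqueness, $\cD$ is iso-full. With $f$ and $f^{-1}$ as operations, it is defined by equations and one implication with countably many premises. So it is closed under limits and $\aleph_1$-filtered colimits, and it is reflective by Theorem \ref{thm:sub}.

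For well-ordered sets $P$ and $Q$, let $B(P,Q)$ be the object with $V=\{<,=,>\}$ in which $d_P$ and $d_Q$ compare their arguments. Then $B(\alpha,\alpha)\in\cD$ for every ordinal $\alpha$, while $B(P,\alpha)\notin\cD$ if $|P|<|\alpha|$.

Fix $\Phi$ and $\lambda$. Since $\Phi$ has a left adjoint, each sort of $\Phi A$ is a corepresentable functor of $A$, and so is the set of solutions of each atomic formula. Choosing presentations of the corepresenting objects, we can therefore translate each formula of $L_{\lambda\lambda}$ about $\Phi A$ into an infinitary formula about $A$, uniformly in $A$. There is only a small set of formulas to translate. So there are a regular cardinal $\mu$ and an ordinal $\beta$ such that $\Phi m$ is $L_{\lambda\lambda}$-elementary whenever $m$ preserves all formulas of $L_{\infty\mu}$ of quantifier rank at most $\beta$.

In the language of orders there is, up to equivalence, only a small set of such formulas in fewer than $\mu$ free variables. By closing under Skolem functions for them, we find a cardinal $\nu$ such that every ordinal $\alpha$ has a subset $P$ of size at most $\nu$ whose inclusion preserves all of them. Agreement on formulas of rank at most $\beta$ is characterized by back-and-forth systems of length $\beta$ (see \cite{Dic75}). Combining such a system for $P\subset\alpha$ with the identity on the other two sorts shows that the inclusion
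\[
m\colon B(P,\alpha)\to B(\alpha,\alpha)
\]
also preserves all formulas of $L_{\infty\mu}$ of rank at most $\beta$. For $\alpha=\nu^+$, the map $\Phi m$ is $L_{\lambda\lambda}$-elementary, and $\cD$ contains the target of $m$ but not its source.
\end{proof}

\section{Applications - Recognizing Epimorphisms in $\PrL$}\label{sec:epi}

In this section we describe the quotients of a presentable category in terms of closure properties. Write $\PrL_\kappa\subset\PrL$ for the $\kappa$-presentable categories and the left adjoints which preserve $\kappa$-compact objects. A subcategory of $\cC$ is \emph{replete} if it contains every equivalence of $\cC$ whose source it contains. Replete subcategories are iso-full, and their inclusions are, up to equivalence, exactly the monomorphisms into $\cC$ in the category of large categories.

\begin{corollary}
Let $\cC$ be $\kappa$-presentable. Passing to right adjoints gives a bijection between:
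\begin{enumerate}
\item Epimorphisms $\cC\to\cD$ of $\PrL$ which lie in $\PrL_\kappa$, up to equivalence under $\cC$.
\item Replete subcategories of $\cC$ which are closed under limits and $\kappa$-filtered colimits.
\end{enumerate}
Moreover, both collections are small.
\end{corollary}

\begin{proof}
We have $\PrL\simeq(\mathrm{Pr}^R)^{\op}$. The forgetful functor from $\mathrm{Pr}^R$ to large categories is conservative and preserves limits \cite[5.5.3.18]{HTT}. So a morphism $L\colon\cC\to\cD$ is an epimorphism if and only if its right adjoint $U$ is an equivalence onto a replete subcategory. Furthermore, $L$ preserves $\kappa$-compact objects if and only if $U$ preserves $\kappa$-filtered colimits \cite[5.5.7.2]{HTT}. This gives an injection from (1) to (2), and it is surjective by Theorem \ref{thm:sub}.

For smallness we may enlarge $\kappa$ and assume that it is uncountable. Then $\PrL_\kappa$ is presentable and its inclusion into $\PrL$ preserves colimits \cite[5.3.2.9]{HA}. The morphisms in (1) are thus the objects $\cD$ of $(\PrL_\kappa)_{\cC/}$ for which $\cD\sqcup_\cC\cD\to\cD$ is an equivalence. They span an accessible category, being the preimage of the equivalences under an accessible functor \cite[5.4.6.6]{HTT}. This category is equivalent to a poset. An accessible poset is small, since each of its elements is the supremum of a subset of a fixed small set.
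\end{proof}

\end{document}
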